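\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{hypothesis}{Gap-UnCut Hypothesis}

\newcommand{\DC}{\textsc{Diam-Cluster}}
\newcommand{\DCC}{\textsc{Diam-Cluster-Completion}}
\newcommand{\UC}{\textsc{Min-UnCut}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PP}{\textsf{P}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\uc}{uc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}\quad}

\title{Finding an Approximate Cluster:\\ Twice the Diameter or Twice the Outliers}
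\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well one can approximate the problem of finding a large cluster of small diameter among binary vectors. If $k$ of the vectors have pairwise Hamming distance at most $r$, then one elementary algorithm keeps $k$ vectors and doubles the diameter, and another keeps the diameter and doubles the number of outliers. We prove that one of these two losses is unavoidable, even for complete data of logarithmic dimension, assuming a gap hardness of \UC{} that follows from the Unique Games Conjecture. In particular, no polynomial-time algorithm recovers a constant fraction of the optimal cluster size with diameter $(2-\eps)r$. In Euclidean space the threshold is $\sqrt2$, which closes a gap left by Afshani and Hatami in 2008. For Hamming factors below $4/3$, we rule out every constant fraction assuming only $\PP\neq\NP$. Our main tool represents an arbitrary bounded-degree graph in Hamming space by clouds of vectors and uses concentration of measure to make each cloud act as a single vertex.
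\end{abstract}

\section{Introduction}

We consider the approximability of finding a cluster in high-dimensional binary data. In \DC, the input is a multiset $M$ of binary vectors and two integers $k$ and $r$, and the task is to find $k$ vectors whose pairwise Hamming distances are at most $r$. The other $|M|-k$ vectors are the \emph{outliers}. In the more general \DCC, some entries are missing and may be filled in freely.

Eiben, Ganian, Kanj, Ordyniak and Szeider~\cite{EGKOS} classified the parameterized complexity of these problems. Their main algorithm is fixed-parameter tractable in $r+\lambda(M)$, where $\lambda(M)$ measures the missing entries. This settles the case of very small diameter. For larger diameters the problem is \NP-hard, so one has to relax the diameter, the size, or both.

Two relaxations come for free. The ball of radius $r$ around a vector of the cluster contains $k$ vectors and has diameter at most $2r$. Alternatively, repeatedly discarding both ends of a pair at distance more than $r$ leaves a cluster of diameter at most $r$ with at most twice as many outliers. For Euclidean data, Afshani and Hatami~\cite{AH} improved the first factor to $\sqrt2+\eps$. They also proved that a factor below $\sqrt{4/3}$ is \NP-hard to achieve, even if the cluster may shrink by a factor just below $95/94$. To our knowledge, this has remained the best lower bound. It leaves open the right factor for the diameter, and also whether a better diameter can be bought by giving up, say, $99\%$ of the cluster. In this paper we answer both questions.

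\runin{Results and Techniques.}
Our main result assumes the \emph{Gap-UnCut Hypothesis}, a consequence of the Unique Games Conjecture that is stated in Section~\ref{sec:prelim}. Two further results need less. Table~\ref{tab} gives an overview.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lccc@{}}\toprule
 & $1\le c<4/3$ & $4/3\le c<2$ & $c\ge2$\\ \midrule
size $k$ & \NP-h & UnCut-h & \PP\\
size $\sigma k$, for any constant $0<\sigma<1$ & \NP-h & Gap-h & \PP\\
at most $(2-\eps)(|M|-k)$ outliers & Gap-h & Gap-h & \PP\\
at most $2(|M|-k)$ outliers & \PP & \PP & \PP\\ \bottomrule
\end{tabular}
\caption{Finding a cluster of diameter $cr$ in complete data, given that $k$ vectors have diameter~$r$. Here ``Gap-h'' means \NP-hard under the Gap-UnCut Hypothesis, and ``UnCut-h'' means at least as hard as approximating \UC{} within some constant factor.}
\label{tab}
\end{table}

\runin{(1)}
We determine the trade-off between diameter and size (Theorem~\ref{thm:main}). Suppose that a $\theta$-fraction of the vectors forms a cluster of diameter $r$. Under the hypothesis, for every $c<2$ and $\gamma>0$ it is \NP-hard to find a cluster of diameter $cr$ that contains a $(\max\{0,2\theta-1\}+\gamma)$-fraction of the vectors. A $(2\theta-1)$-fraction is achievable with diameter $r$, and a $\theta$-fraction with diameter $2r$. Thus relaxing the diameter by a factor below $2$ gains nothing. In Euclidean space the same holds with $\sqrt2$ in place of $2$.

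\runin{(2)}
The main ingredient is a representation of bounded-degree graphs in Hamming space (Theorem~\ref{thm:cloud}). A lower bound near $2$ requires conflicts to be encoded by almost complementary vectors. If each vertex were mapped to one vector, then some coordinate would cut almost all edges, which is impossible for graphs that are far from bipartite. We map each vertex to a polynomially large \emph{cloud} of vectors instead. Adjacent clouds are perfectly matched by almost complementary pairs. Moreover, each cloud is a product set, so concentration of measure finds such a pair between \emph{any} two non-negligible parts of adjacent clouds. A cluster therefore has to choose essentially an independent set of clouds.

\runin{(3)}
The second ingredient is a repetition lemma for odd cycle transversals (Lemma~\ref{lem:rep}). If a $\beta$-fraction of the vertices must be deleted to make a graph bipartite, then the independent sets in a suitable $m$-fold product have density $e^{-\Omega(\beta m)}$. The exponent is linear in $\beta$, and this is what lets us start from an arbitrarily large constant gap for \UC.

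\runin{(4)}
Assuming only $\PP\neq\NP$, no constant fraction of the cluster size can be recovered when $c<4/3$ (Theorem~\ref{thm:uncond}). In Euclidean terms, this replaces the constant $95/94$ of~\cite{AH} by an arbitrary constant.

\runin{(5)}
If the cluster size must be kept, then any factor $c<2$ yields a constant-factor approximation for \UC{} (Theorem~\ref{thm:exact}). A recent preprint~\cite{OAIuncut} shows that the latter is \NP-hard. Together with that result, the thresholds $2$ and $\sqrt2$ for clusters of size $k$ need only $\PP\neq\NP$.

\runin{(6)}
All our hard instances are complete and have dimension $\bigoh(\log|M|)$. Hence the lower bounds also exclude running time $2^{\bigoh(r)}|M|^{\bigoh(1)}$. For \DCC{} parameterized by $\lambda(M)$ they are matched by Observation~\ref{obs:alg}.

\runin{Related Work.}
The radius variant of our problem behaves differently: its radius admits a polynomial-time approximation scheme (see Boucher et al.~\cite{BLLPW} and the references there). Partitioning all vectors into clusters of small diameter was studied by Gonzalez~\cite{Gonzalez} and by Feder and Greene~\cite{FG}, and in Hamming space by G\k{a}sieniec, Jansson and Lingas~\cite{GJL}. For three clusters, Fleischmann et al.~\cite{FKKPZ} proved hardness within $1.5-\eps$ in Hamming space and within $1.304$ in Euclidean space. Those results concern partitions with a prescribed number of parts and no outliers.

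For general graphs, Khot and Regev~\cite{KR} proved under the Unique Games Conjecture that vertex cover is hard to approximate within $2-\eps$, and an unconditional proof has been announced~\cite{OAIvc}. Bansal and Khot~\cite{BK} showed under the same conjecture that almost bipartite graphs are hard to distinguish from graphs without large independent sets. Our Lemma~\ref{lem:gapgraph} is a variant of their statement, derived from the Gap-UnCut Hypothesis.

Several of the ideas that we combine have earlier sources. The sets of joins in Section~\ref{sec:block} are the fibres of the $\mathbb{Z}_2$-homology cover, which Arzhantseva, Guentner and \v{S}pakula~\cite{AGS} used to construct coarse embeddings into Hilbert space. Quotients of the cube were studied as metric spaces by Khot and Naor~\cite{KN}. The encoding by biased parities is that of Kushilevitz, Ostrovsky and Rabani~\cite{KOR}. Concentration is the usual tool for bounding independent sets in graphs of almost antipodal points~\cite{FLS}. Our repetition lemma uses correlated sampling~\cite{KT,Holenstein}. For blocking cycles in the discrete torus, a linear exponent was obtained by Bollob\'as et al.~\cite{BKLO}. For games, where one counts violated edges, a linear exponent is impossible~\cite{Raz}.

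\section{Preliminaries}\label{sec:prelim}

\runin{Vector Terminology.}
We write $[t]=\{1,\dots,t\}$, and $\delta(\vec x,\vec y)$ for the Hamming distance. A \emph{cluster} is a submultiset of $M$, and its \emph{diameter} is the largest distance between two of its members. An instance $(M,k,r)$ is \emph{feasible} if (a completion of) $M$ has a cluster of size $k$ and diameter at most $r$. A \emph{$(c,\sigma)$-approximation} is an algorithm that, on every feasible instance, returns a cluster of size at least $\sigma k$ and diameter at most $cr$. Throughout, $c\ge1$. Following~\cite{EGKOS}, $\lambda(M)$ is the least $p$ for which there is a set $D_M$ of at most $p$ vectors such that every other vector has at most $p$ missing entries.

The upper bounds in Table~\ref{tab} are folklore.

\begin{observation}\label{obs:alg}
Let $(M,k,r)$ be feasible.
\begin{enumerate}[label=(\alph*),nosep]
\item If $M$ is complete, then a cluster of diameter at most $r$ with at most $2(|M|-k)$ outliers can be found in polynomial time.
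\item A completion with a cluster of size $k$ and diameter at most $2r$ can be found in fixed-parameter tractable time parameterized by $\lambda(M)$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), delete the vectors of a maximal matching among the pairs at distance more than $r$. Each such pair contains an outlier of the solution.

For (b), suppose first that the solution contains a vector outside $D_M$. Guess this vector and its completion $\vec v$, for which there are at most $2^{\lambda(M)}|M|$ choices. Fill in every missing entry of $M$ as in $\vec v$, and return the vectors within distance $r$ of $\vec v$. Otherwise the solution lies in $D_M$. We then test each $k$-subset of $D_M$ with the integer program of~\cite{EGKOS}, which has at most $6^k$ variables.
\end{proof}

The \emph{density} of a subset of a finite set is the fraction of the elements that it contains. We need the following standard form of concentration of measure.

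\begin{lemma}\label{lem:conc}
Let $A,B\subseteq Y_1\times\dots\times Y_T$ have density at least $\mu>0$. Then some $x\in A$ and $y\in B$ differ in at most $\sqrt{2T\ln(1/\mu)}$ of the $T$ positions.
\end{lemma}

\begin{proof}
Let $f(y)$ be the least number of positions in which $y$ differs from a member of $A$. By McDiarmid's inequality~\cite{McD}, for uniform $y$ and $t\ge0$, each of the events $f\le\E f-t$ and $f\ge\E f+t$ has probability at most $e^{-2t^2/T}$. Put $t_0=\sqrt{T\ln(1/\mu)/2}$. Since $f$ vanishes on $A$, the first bound gives $\E f\le t_0$. The second gives $\min_{y\in B}f(y)\le\E f+t_0$.
\end{proof}

\runin{Graph Terminology.}
Let $L\ge3$ be odd. Two vertices, possibly equal, are in \emph{$L$-conflict} if they are joined by a walk of odd length less than $L$. A graph is \emph{$L$-admissible} if no vertex is in $L$-conflict with itself. A vertex set is \emph{$L$-independent} if no two of its members, possibly equal, are in $L$-conflict. For $L=3$ these are just the loopless graphs and the independent sets. A \emph{homomorphism} maps vertices to vertices and edges to edges. An \emph{odd cycle transversal} is a vertex set whose removal leaves a bipartite graph.

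\begin{fact}[see~\cite{PY,Dinur}]\label{fact:exp}
There is a constant $\Delta_0$ such that for every $g\ge1$ one can compute, in time polynomial in $g$, a loopless multigraph on $g$ vertices of maximum degree at most $\Delta_0$ in which every set of $t\le g/2$ vertices is left by at least $t$ edges.
\end{fact}

\runin{Hardness Assumptions.}
Our unconditional result uses the following theorem.

\begin{fact}[\cite{AFWZ}]\label{fact:is}
For every $C>1$ there is a $\Delta$ such that it is \NP-hard to approximate the maximum independent set within a factor $C$ on graphs of maximum degree at most $\Delta$.
\end{fact}

For a multigraph $G$, let $\uc(G)$ be the least number of monochromatic edges in a $2$-coloring of its vertices. \UC{} is the problem of finding such a coloring.

\begin{hypothesis}
For every $C>1$ there is a constant $\eta\in(0,1/C)$ such that it is \NP-hard to distinguish multigraphs with $\uc(G)\le\eta|E(G)|$ from those with $\uc(G)\ge C\eta|E(G)|$.
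\end{hypothesis}

The Unique Games Conjecture~\cite{Khot} implies this, with the much larger gap $\eta$ versus $\Omega(\sqrt\eta)$~\cite{KKMO,MOO}. The hypothesis asks for slightly more than the \NP-hardness of every constant factor, because $\eta$ must not depend on the input. We use it only in Section~\ref{sec:trade}.

\section{Representing a Graph by Clouds of Vectors}\label{sec:cloud}

In this section we turn independent sets into clusters. Fix integers $\Delta\ge1$ and $b\ge3$, an odd integer $L\ge3$, and a rational $\eps\in(0,1)$. These are constants, and the $\bigoh$-notation may depend on them. Put $\rho=1-2/b$. Let $G$ be an $L$-admissible graph with $n\ge2$ vertices and maximum degree at most $\Delta$, and let
\[
T=\lceil4\eps^{-2}\ln n\rceil .
\]
Each of our vectors will consist of $T$ blocks of constant length. The construction of one block takes exponential space in the size of the graph, so we first replace $G$ by a graph of constant size.

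\subsection{Folding the Graph onto a Graph of Constant Size}

\begin{lemma}\label{lem:fold}
In polynomial time one can compute an $L$-admissible graph $H$ with $\bigoh(1)$ vertices and homomorphisms $h_1,\dots,h_T$ from $G$ to $H$ with the following property. If $u$ and $v$ are not in $L$-conflict in $G$, then $h_j(u)$ and $h_j(v)$ are in $L$-conflict in $H$ for at most $\eps T$ indices $j$.
\end{lemma}

\begin{proof}
Each vertex has at most $D=(\Delta+1)^L$ vertices at distance less than $L$, itself included. Greedily compute a coloring $\chi_0\colon V(G)\to[D]$ in which distinct vertices at distance less than $L$ have distinct colors.

Next let $q=\lceil4^{D/\eps}\rceil$. We assign to each vertex $v$ a word $(\chi_1(v),\dots,\chi_T(v))\in[q]^T$ so that the words of distinct vertices agree in at most $\eps T/D$ positions. One word excludes at most $2^Tq^{T-\eps T/D}\le2^{-T}q^T$ words, and $n\le2^T$. So the words can be chosen greedily, and this takes polynomial time because $q^T=n^{\bigoh(1)}$.

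The \emph{$j$-color} of $v$ is the pair $(\chi_0(v),\chi_j(v))$. For $0\le\ell<L$, let $W^j_\ell(v)$ be the set of $j$-colors of the vertices that can be reached from $v$ by a walk of length exactly $\ell$. Define
\[
h_j(v)=\bigl(W^j_0(v),\dots,W^j_{L-1}(v)\bigr).
\]
The vertices of $H$ are the tuples $h_j(v)$, and its edges are the pairs $h_j(u)h_j(v)$, for $j\in[T]$ and $uv\in E(G)$. There are at most $2^{DqL}$ tuples, and each $h_j$ is a homomorphism.

Write $s_\ell$ for the entry of a tuple $s$ with index $\ell$. Every edge $st$ of $H$ satisfies $s_\ell\subseteq t_{\ell+1}$ and $t_\ell\subseteq s_{\ell+1}$ for $\ell\le L-2$, since a walk from one end of an edge of $G$ extends to a walk from the other end. Hence, if $H$ has a walk of length $\ell<L$ from $h_j(u)$ to $h_j(v)$, then $W^j_0(u)\subseteq W^j_\ell(v)$. In other words:
\begin{equation}\label{eq:trace}
\text{$G$ has a walk of length $\ell$ from $v$ to a vertex $u'$ with the same $j$-color as $u$.}
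\end{equation}

Suppose that $H$ has a closed walk of odd length $\ell<L$ at $h_j(u)$. Apply~\eqref{eq:trace} with $v=u$. The choice of $\chi_0$ forces $u'=u$, contrary to the admissibility of $G$. So $H$ is $L$-admissible.

Finally, let $u$ and $v$ not be in $L$-conflict. If $h_j(u)$ and $h_j(v)$ are in $L$-conflict, then the vertex $u'$ in~\eqref{eq:trace} differs from $u$, lies at distance less than $L$ from $v$, and satisfies $\chi_j(u')=\chi_j(u)$. There are at most $D$ candidates for $u'$, and each accounts for at most $\eps T/D$ indices.
\end{proof}

\subsection{Encoding One Block}\label{sec:block}

We now represent each vertex of $H$ by all the ways of connecting it to a root, counted modulo~$2$. Moving along an edge of $H$ then changes a single edge of the connection.

\begin{lemma}\label{lem:block}
For every $L$-admissible graph $H$ one can compute integers $d_0$ and $F_0$ and sets $Y_s\subseteq\{0,1\}^{d_0}$ of size $F_0$, for $s\in V(H)$, such that:
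\begin{enumerate}[label=(\alph*),nosep]
\item if $s$ and $t$ are not in $L$-conflict, then $\delta(\vec x,\vec y)\le\frac{1+\rho^L}{2}d_0$ for all $\vec x\in Y_s$ and $\vec y\in Y_t$;
\item if $st\in E(H)$, then there is a bijection $\pi\colon Y_s\to Y_t$ with $\delta(\vec x,\pi(\vec x))=\frac{1+\rho}{2}d_0$ for all $\vec x\in Y_s$.
\end{enumerate}
The running time, $d_0$ and $F_0$ are bounded by a function of $|V(H)|$, $L$ and $b$.
\end{lemma}

\begin{proof}
Add a new vertex $o$ to $H$, and connect it to each vertex of $H$ by a new path of length $L$. Let $E^+$ be the edge set of the resulting graph. An \emph{$s$-join} is a subset of $E^+$ whose vertices of odd degree are exactly $s$ and $o$. The $s$-joins form a coset of the cycle space, so their number $F_0$ does not depend on $s$.

The coordinates are the maps $\omega\colon E^+\to[b]$, so $d_0=b^{|E^+|}$. Encode $x\subseteq E^+$ by the vector $\vec x$ with
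\[
\vec x[\omega]=|\{e\in x:\omega(e)\neq1\}|\bmod2 .
\]
For uniform $\omega$, each edge $e$ satisfies $\omega(e)\neq1$ independently with probability $1-1/b$. Therefore $(-1)^{\vec x[\omega]+\vec y[\omega]}$ has mean $(-\rho)^{|x\triangle y|}$, that is,
\begin{equation}\label{eq:enc}
\delta(\vec x,\vec y)=\frac{1-(-\rho)^{|x\triangle y|}}{2}\,d_0 .
\end{equation}
In particular the encoding is injective. Let $Y_s$ consist of the encodings of the $s$-joins.

If $e=st$ is an edge of $H$, then $x\mapsto x\triangle\{e\}$ is a bijection from the $s$-joins to the $t$-joins. With~\eqref{eq:enc}, this proves (b).

For (a), let $x$ be an $s$-join and $y$ a $t$-join. Then $x\triangle y$ is an edge-disjoint union of cycles and one path from $s$ to $t$, which is empty if $s=t$. Suppose that $|x\triangle y|<L$. None of these pieces uses a new edge, since it would then contain a whole new path. The cycles are even because $H$ is $L$-admissible, and the path is even because $s$ and $t$ are not in $L$-conflict. So $|x\triangle y|$ is even or at least $L$, and (a) follows from~\eqref{eq:enc}.
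\end{proof}

\subsection{From Clouds to Clusters}

Concatenating the blocks has two effects. It averages out the collisions introduced by the folding, and it makes each cloud a product set.

\begin{theorem}\label{thm:cloud}
Let $\Delta$, $b$, $L$ and $\rho$ be as above, and let $c<(1+\rho)/(1+\rho^L)$. There is a polynomial-time algorithm that, given an $L$-admissible graph $G$ with $n\ge2$ vertices and maximum degree at most $\Delta$, computes integers $r$ and $F$ and a multiset $M$ of binary vectors of dimension $\bigoh(\log n)$, partitioned into clouds $M_v$ of size $F$ for $v\in V(G)$, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item if $S$ is $L$-independent, then $\bigcup_{v\in S}M_v$ has diameter at most $r$;
\item from every cluster $P$ of diameter at most $cr$ one can compute, in polynomial time, an independent set $I$ of $G$ with $|I|\ge|P|/F-1/n$.
\end{enumerate}
\end{theorem}

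\begin{proof}
Choose $\eps$ so small that
\begin{equation}\label{eq:eps}
c\Bigl(\frac{1+\rho^L}{2}+\eps\Bigr)<\frac{1+\rho}{2}-\eps .
\end{equation}
Apply Lemma~\ref{lem:fold} to $G$ and then Lemma~\ref{lem:block} to $H$. Set
\[
M_v=Y_{h_1(v)}\times\dots\times Y_{h_T(v)},\qquad F=F_0^T,\qquad d=Td_0,\qquad r=\Bigl\lfloor\Bigl(\frac{1+\rho^L}{2}+\eps\Bigr)d\Bigr\rfloor ,
\]
where a tuple of blocks is read as one vector in $\{0,1\}^d$. Since $d_0$ and $F_0$ are $\bigoh(1)$, we have $d=\bigoh(\log n)$ and $F=n^{\bigoh(1)}$.

For (a), take $u,v\in S$, possibly equal, and a vector from each of $M_u$ and $M_v$. By Lemma~\ref{lem:fold}, all but $\eps T$ of the blocks fall under Lemma~\ref{lem:block}(a). Each remaining block contributes at most $d_0$. So the two vectors have distance at most $r$.

For (b), let $I=\{v:|P\cap M_v|\ge F/n^2\}$. Then $|P|\le|I|F+F/n$, which is the required bound. Suppose that $I$ contains both ends of an edge $uv$. Each $h_j(u)h_j(v)$ is an edge of $H$, so Lemma~\ref{lem:block}(b), applied in every block, gives a bijection $\pi\colon M_u\to M_v$. The sets $P\cap M_u$ and $\pi^{-1}(P\cap M_v)$ have density at least $n^{-2}$ in the product set $M_u$. By Lemma~\ref{lem:conc}, they contain vectors $\vec x$ and $\vec y$ that differ in at most $2\sqrt{T\ln n}\le\eps T$ blocks. In every other block, $\vec x$ and $\pi(\vec y)$ have distance $\frac{1+\rho}{2}d_0$. By~\eqref{eq:eps},
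\[
\delta(\vec x,\pi(\vec y))\ge(1-\eps)\frac{1+\rho}{2}\,d>cr .
\]
Both vectors lie in $P$, a contradiction. Hence $I$ is independent.
\end{proof}

The case $L=3$ already gives our unconditional lower bound.

\begin{theorem}\label{thm:uncond}
Unless $\PP=\NP$, \DC{} has no polynomial-time $(c,\sigma)$-approximation for any constants $c<4/3$ and $\sigma>0$.
\end{theorem}

\begin{proof}
Take $L=3$ and $b=4$, so that $\rho=1/2$ and $(1+\rho)/(1+\rho^3)=4/3$. Fix any $\Delta$, and let $G$ be a graph of maximum degree at most $\Delta$ with independence number $\alpha\ge1$. We may assume $n\ge2/\sigma$. Apply Theorem~\ref{thm:cloud}, and run the supposed algorithm on $(M,tF,r)$ for each $t\in[n]$, discarding invalid outputs. The instance with $t=\alpha$ is feasible, and its output yields an independent set of size at least $\sigma\alpha-1/n\ge\sigma\alpha/2$. This is a $(2/\sigma)$-approximation for every $\Delta$, contradicting Fact~\ref{fact:is}.
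\end{proof}

\section{From Cuts to Independent Sets}\label{sec:graphs}

As $b$ and then $L$ grow, the ratio $(1+\rho)/(1+\rho^L)$ tends to $2$. To exploit this, we need graphs for which it is hard to tell whether there is a large $L$-independent set or no large independent set at all. We construct them from instances of \UC. Throughout this section, $L\ge3$ is a fixed odd integer.

\subsection{Preprocessing the Instance}

The first step is the standard degree reduction, combined with a subdivision of the edges.

\begin{lemma}\label{lem:pre}
There are constants $K\ge1$ and $\Delta_1$ and a polynomial-time algorithm that maps a multigraph $G_0$ with $e_0\ge1$ edges to a graph $G_1$ of maximum degree at most $\Delta_1$ with $n_1$ vertices, where $e_0\le n_1\le Ke_0$, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item $G_1$ has no closed walk of odd length at most $2L$;
\item there are $U\subseteq V(G_1)$ with $|U|\ge n_1-K\uc(G_0)$ and $s\colon U\to\{1,-1\}$ such that $s(u)s(v)=(-1)^\ell$ whenever $u,v\in U$ are joined by a walk of length $\ell\le2L$ in $G_1$;
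\item from an odd cycle transversal $Z$ of $G_1$ one can compute, in polynomial time, a $2$-coloring of $G_0$ with at most $K|Z|$ monochromatic edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each vertex of $G_0$ by a \emph{group} with one vertex for each edge end incident with it. For each edge of $G_0$, connect its two ends by an \emph{outer path} of length $2L+1$. On each nonempty group, place the multigraph of Fact~\ref{fact:exp} and replace its edges by \emph{inner paths} of length $2L$. The maximum degree is at most $\Delta_1=\Delta_0+2$, and $e_0\le n_1=\bigoh(e_0)$. Every odd cycle contains an outer path, which proves (a).

For (b), give each group the color of its vertex in an optimal coloring of $G_0$, using the colors $1$ and $-1$. Extend this along the paths so that only $\uc(G_0)$ edges of $G_1$ are monochromatic. Let $s$ be this coloring, and let $U$ consist of the vertices at distance more than $2L$ from all ends of monochromatic edges. At most $2(\Delta_1+1)^{2L}\uc(G_0)$ vertices are excluded, and the colors alternate along every walk of length at most $2L$ that starts in $U$.

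For (c), properly $2$-color $G_1-Z$ and color $Z$ arbitrarily. Call an inner path \emph{broken} if its ends have different colors, and an outer path \emph{broken} if its ends have the same color. Each broken path contains a monochromatic edge, so at most $\Delta_1|Z|$ paths are broken. Now give each group its majority color. If this recolors $t$ vertices of a group, then it repairs at least $t$ inner paths and breaks at most $t$ outer paths. The resulting coloring of $G_0$ thus has at most $\Delta_1|Z|$ monochromatic edges. It remains to take $K$ larger than all constants above.
\end{proof}

\subsection{The Product Graph}

Let $X=V(G_1)\times\{1,-1\}$ be the bipartite double cover of $G_1$, in which $(u,t)$ is adjacent to $(v,-t)$ whenever $uv\in E(G_1)$. The map $\tau(u,t)=(u,-t)$ is an automorphism of $X$. We write $\dist$ for distances and $N[\cdot]$ for closed neighborhoods in $X$. By Lemma~\ref{lem:pre}(a),
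\begin{equation}\label{eq:far}
\dist(a,\tau a)>2L\qquad\text{for all }a\in X .
\end{equation}

Call $A\subseteq X$ \emph{consistent} if $N[A]\cap\tau A=\emptyset$. A consistent set contains at most one copy of each vertex of $G_1$, and the signs of these copies properly $2$-color the vertices concerned. Hence the $n_1-|A|$ vertices with no copy in $A$ form an odd cycle transversal of $G_1$.

For $m\ge1$, let $G^{(m)}$ be the graph on $X^m$ in which $x$ and $y$ are adjacent if, for some $i\in[m]$,
\[
\dist(y_i,\tau x_i)\le2\qquad\text{and}\qquad\dist(y_j,x_j)\le2\quad\text{for all }j\neq i .
\]
We say that such an edge \emph{flips} position $i$. The relation is symmetric, and the maximum degree is at most $m(\Delta_1^2+1)^m$.

\begin{lemma}\label{lem:complete}
The graph $G^{(m)}$ is $L$-admissible. It has two disjoint $L$-independent sets, each of density $\frac12(|U|/n_1)^m$, where $U$ is the set from Lemma~\ref{lem:pre}(b).
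\end{lemma}

\begin{proof}
Consider a walk of odd length less than $L$ from $x$ to $y$, and fix a flipped position for each of its steps. Let $O$ be the set of positions flipped an odd number of times. Then $|O|$ is odd. Since $\tau$ is an automorphism and its own inverse,
\begin{equation}\label{eq:walk}
\dist(y_j,\tau x_j)\le2L\ \text{ for }j\in O,\qquad\dist(y_j,x_j)\le2L\ \text{ for }j\notin O .
\end{equation}
As $O\neq\emptyset$, we get $x\neq y$ from~\eqref{eq:far}. So $G^{(m)}$ is $L$-admissible.

On $X_U=U\times\{1,-1\}$, define $\psi(u,t)=t\cdot s(u)$. Then $\psi(\tau a)=-\psi(a)$. By Lemma~\ref{lem:pre}(b), two members of $X_U$ at distance at most $2L$ have the same value of $\psi$. If $x,y\in X_U^m$ satisfy~\eqref{eq:walk}, it follows that $\prod_j\psi(y_j)=-\prod_j\psi(x_j)$. The two halves of $X_U^m$ on which this product is $1$ and $-1$ are therefore $L$-independent.
\end{proof}

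\subsection{Bounding the Independent Sets of the Product}

We will enlarge an independent set of $G^{(m)}$ one position at a time and show that it grows by a factor $1+\Omega(\beta)$ in each step. Restricted to one position, the set gives a random consistent set. The next lemma says that such a random set must have a large boundary if it covers $X$ evenly, since otherwise its samples could be pieced together into a large consistent set.

\begin{lemma}\label{lem:sample}
Suppose that every odd cycle transversal of $G_1$ has at least $\beta n_1$ vertices. Let $A$ be a random consistent set, and put $p(a)=\Pr[a\in A]$ and $q(a)=\Pr[a\in N[A]]$. Let $\bar p>0$ and $\bar q$ be their averages over $X$, and let $\varphi$ be the density of $\{a:p(a)<\bar p/2\}$. Then
\[
\beta\le\varphi+4(\bar q/\bar p-1).
\]
\end{lemma}

\begin{proof}
Draw independent copies $A_1,A_2,\dots$ of $A$. Let $t(a)$ be the first index $t$ with $a\in N[A_t\cup\tau A_t]$, or $\infty$ if there is none. Note that $t(\tau a)=t(a)$. Define
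\[
A^*=\{a\in X:t(a)<\infty\text{ and }a\in A_{t(a)}\}.
\]
We claim that $A^*$ is consistent. Suppose that $a,a'\in A^*$ and $\tau a'\in N[a]$. Then $\tau a'\in N[A_{t(a)}]$, so $t(a')\le t(a)$. Also $\tau a\in N[a']$, so $t(a)\le t(a')$. Thus $a$ and $a'$ lie in the same set $A_t$, which contradicts its consistency.

By the assumption on $G_1$, for at least a $\beta$-fraction of all $a\in X$, neither $a$ nor $\tau a$ lies in $A^*$. We bound the probability of this event when $p(a)\ge\bar p/2$. Let $Q(a)=\Pr[a\in N[A\cup\tau A]]$, so that $\bar p/2\le Q(a)\le q(a)+q(\tau a)$. The events $a\in A$ and $\tau a\in A$ are disjoint, and each implies $a\in N[A\cup\tau A]$. The probability in question is therefore
\[
1-\frac{p(a)+p(\tau a)}{Q(a)}\le\frac{q(a)-p(a)+q(\tau a)-p(\tau a)}{\bar p/2}.
\]
The right-hand side is nonnegative for every $a\in X$, and its average is $4(\bar q/\bar p-1)$. The remaining elements $a$ contribute at most $\varphi$.
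\end{proof}

\begin{lemma}\label{lem:rep}
Let $0<\beta\le1$, and suppose that every odd cycle transversal of $G_1$ has at least $\beta n_1$ vertices. Then every independent set of $G^{(m)}$ has density at most $e^{-\beta m/28}$.
\end{lemma}

\begin{proof}
Suppose that $I$ is independent and that its density $\mu$ satisfies $\ln(1/\mu)<\beta m/28$. For $J\subseteq[m]$, let $B_J$ be the set of all $y\in X^m$ for which some $x\in I$ has $y_j\in N[x_j]$ for $j\in J$ and $y_j=x_j$ for $j\notin J$. Let $\mu_J\ge\mu$ be its density. We show that whenever $|J|\le m/2$, some $i\notin J$ satisfies
\begin{equation}\label{eq:grow}
\mu_{J\cup\{i\}}\ge(1+\beta/8)\,\mu_J .
\end{equation}

Let $y$ be uniform in $B_J$, and let $\kappa_i\ge0$ be $\ln|X|$ minus the entropy of $y_i$, measured with natural logarithms. By subadditivity of entropy, $\sum_i\kappa_i\le\ln(1/\mu_J)<\beta m/28$. At least $m/2$ positions lie outside $J$, so we can fix $i\notin J$ with $\kappa_i\le\beta/14$.

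Choose the entries in all positions other than $i$ uniformly at random. Let $A$ be the set of those $a\in X$ that, placed in position $i$, complete them to a member of $B_J$. The corresponding set for $B_{J\cup\{i\}}$ is $N[A]$. Hence, in the notation of Lemma~\ref{lem:sample}, $\bar p=\mu_J$ and $\bar q=\mu_{J\cup\{i\}}$.

The set $A$ is always consistent. Indeed, let $a,a'\in A$ with $\tau a'\in N[a]$, and let $x,x'\in I$ witness their membership. Then $x_i=a$ and $x'_i=a'$, so $\dist(x'_i,\tau x_i)\le1$. In every other position, $x$ and $x'$ are within distance $1$ of the same entry. So they are adjacent in $G^{(m)}$, which is impossible.

It remains to bound $\varphi$. The function $f=p/\bar p$ has average $1$, and $\Pr[y_i=a]=f(a)/|X|$. Thus $\kappa_i$ is the average of $f\ln f-f+1$ over $X$. This expression is nonnegative, and for $f<1/2$ it exceeds $(1-\ln2)/2>1/7$. Hence $\varphi\le7\kappa_i\le\beta/2$, and Lemma~\ref{lem:sample} gives~\eqref{eq:grow}.

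Starting from $J=\emptyset$, we can apply~\eqref{eq:grow} more than $m/2$ times. Densities are at most $1$, so
\[
\ln(1/\mu)\ge\frac m2\ln(1+\beta/8)\ge\frac{\beta m}{18},
\]
a contradiction.
\end{proof}

\section{Finding a DIAM-Cluster Within a Factor Below Two}

We now combine the two constructions. Given $c<2$, first choose $b$ so that $1+\rho>c$, and then an odd $L\ge3$ so that $c<(1+\rho)/(1+\rho^L)$. Let $K$ be the constant of Lemma~\ref{lem:pre} for this $L$.

\subsection{Keeping the Cluster Size}

When the size must be kept, no repetition is needed, and neither is the Gap-UnCut Hypothesis.

\begin{theorem}\label{thm:exact}
If \DC{} has a polynomial-time $(c,1)$-approximation for some $c<2$, then \UC{} has a polynomial-time constant-factor approximation.
\end{theorem}

\begin{proof}
Given $G_0$, construct $G_1$ and apply Theorem~\ref{thm:cloud} to $G^{(1)}$, which has $n=2n_1$ vertices. Run the supposed algorithm on $(M,tF,r)$ for $t=0,\dots,n_1$, discarding invalid outputs. By Lemma~\ref{lem:complete}, the instance with $t=|U|$ is feasible. Its output yields an independent set $I$ of $G^{(1)}$ with $|I|\ge|U|-1/n$, and hence $|I|\ge|U|$.

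An independent set of $G^{(1)}$ is consistent. So $I$ gives an odd cycle transversal of $G_1$ of size at most $n_1-|U|\le K\uc(G_0)$. By Lemma~\ref{lem:pre}(c), we obtain a coloring of $G_0$ with at most $K^2\uc(G_0)$ monochromatic edges. We return the best coloring found over all $t$.
\end{proof}

The preprint~\cite{OAIuncut} proves that for every fixed $C>1$ it is \NP-hard to approximate \UC{} within a factor $C$. With that theorem, a polynomial-time $(c,1)$-approximation with $c<2$ implies $\PP=\NP$.

\subsection{Trading Size for Diameter}\label{sec:trade}

\begin{lemma}\label{lem:gapgraph}
Assume the Gap-UnCut Hypothesis. For every $\xi\in(0,1)$ there is a $\Delta$ such that the following cases are \NP-hard to distinguish for $L$-admissible graphs of maximum degree at most $\Delta$:
\begin{description}[nosep]
\item[(Yes)] there are two disjoint $L$-independent sets, each of density at least $(1-\xi)/2$;
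\item[(No)] every independent set has density at most $\xi$.
\end{description}
\end{lemma}

\begin{proof}
Choose $C\ge\max\{K/\xi,\ 56K^3\xi^{-1}\ln(1/\xi)\}$, and let $\eta<1/C$ be given by the hypothesis. Then $\xi/(K\eta)\ge1$, so the constant $m=\lfloor\xi/(K\eta)\rfloor$ is at least $\xi/(2K\eta)$. We map $G_0$ to $G^{(m)}$. This graph is $L$-admissible and has polynomial size and bounded degree.

If $\uc(G_0)\le\eta e_0$, then $|U|/n_1\ge1-K\eta$. The two sets of Lemma~\ref{lem:complete} have density at least $\frac12(1-K\eta m)\ge(1-\xi)/2$.

If $\uc(G_0)\ge C\eta e_0$, then by Lemma~\ref{lem:pre} every odd cycle transversal of $G_1$ has at least $C\eta e_0/K\ge(C\eta/K^2)n_1$ vertices. By Lemma~\ref{lem:rep}, every independent set has density at most
\[
\exp\Bigl(-\frac{C\eta m}{28K^2}\Bigr)\le\exp\Bigl(-\frac{C\xi}{56K^3}\Bigr)\le\xi .\qedhere
\]
\end{proof}

This brings us to our main result.

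\begin{theorem}\label{thm:main}
Assume the Gap-UnCut Hypothesis. For all constants $c<2$, $\theta\in(0,1)$ and $\gamma>0$, the following cases are \NP-hard to distinguish, given an integer $r$ and a multiset $M$ of complete binary vectors of dimension $\bigoh(\log|M|)$:
\begin{description}[nosep]
\item[(Yes)] $M$ has a cluster of diameter at most $r$ and size at least $\theta|M|$;
\item[(No)] every cluster of diameter at most $cr$ has size less than $(\max\{0,2\theta-1\}+\gamma)|M|$.
\end{description}
\end{theorem}

\begin{proof}
Put $\theta_0=\max\{0,2\theta-1\}$. By decreasing $\gamma$, we may assume $\theta_0+\gamma<1$. Take a graph from Lemma~\ref{lem:gapgraph} with $\xi=\gamma/4$. Taking disjoint copies preserves both cases, so we may assume that it has more vertices than any given constant. Add isolated vertices until they make up a fraction $\zeta\in[\theta_0+\xi,\theta_0+2\xi]$ of the graph. Call the result $G$, let $n$ be its number of vertices, and apply Theorem~\ref{thm:cloud} to it. Note that $|M|=nF\ge n$.

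In the first case, the added vertices together with one of the two $L$-independent sets form an $L$-independent set of density at least
\[
\zeta+(1-\zeta)\frac{1-\xi}{2}\ge\frac{1+\zeta-\xi}{2}\ge\frac{1+\theta_0}{2}\ge\theta .
\]
Its clouds form the required cluster.

In the second case, every independent set of $G$ has density at most $\zeta+\xi$. By Theorem~\ref{thm:cloud}(b), every cluster of diameter at most $cr$ has size at most
\[
(\zeta+\xi+n^{-2})|M|<(\theta_0+4\xi)|M|=(\theta_0+\gamma)|M| .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
Assume the Gap-UnCut Hypothesis and $\PP\neq\NP$, and let $c<2$ and $\eps,\sigma>0$ be constants. No polynomial-time algorithm achieves any of the following.
\begin{enumerate}[label=(\alph*),nosep]
\item A $(c,\sigma)$-approximation for \DC.
\item A cluster of diameter at most $cr$ with at most $(2-\eps)(|M|-k)$ outliers on every feasible instance. This holds even if the outliers are an arbitrarily small constant fraction of $M$.
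\item A cluster of diameter at most $cr$ and size at least $\sigma|M|$, given that two clusters of diameter at most $r$ cover all but $\eps|M|$ vectors.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main} with $k=\lceil\theta|M|\rceil$. For (a), take $\theta=1/2$ and $\gamma=\sigma/2$. For (b), take any $\theta\in(1/2,1)$ and $\gamma=\eps(1-\theta)$. For (c), apply Theorem~\ref{thm:cloud} directly to the graphs of Lemma~\ref{lem:gapgraph} with $\xi\le\min\{\eps,\sigma/2,1/2\}$.
\end{proof}

On binary vectors, the Euclidean distance is the square root of the Hamming distance. Hence Theorems~\ref{thm:exact} and~\ref{thm:main} and Corollary~\ref{cor:main} hold in Euclidean space for every $c<\sqrt2$, and Theorem~\ref{thm:uncond} holds there for every $c<\sqrt{4/3}$. The threshold $\sqrt2$ matches the $(\sqrt2+\eps,1)$-approximation of Afshani and Hatami~\cite{AH}.

\section{Concluding Remarks}

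We determined which constant-factor guarantees are possible for finding a cluster of small diameter. Under the Gap-UnCut Hypothesis, a polynomial-time algorithm must essentially double the diameter or double the number of outliers. The hard instances have no missing entries. By Observation~\ref{obs:alg}(b), the threshold $2$ for the diameter is therefore exact for every fixed value of $\lambda(M)$.

Two questions remain. First, our lower bounds exclude constant losses in the size, but do not say how fast the loss must grow with $|M|$. Showing that it is polynomial for a fixed $c>1$ would call for a version of Theorem~\ref{thm:cloud} for graphs of unbounded degree. Second, our instances have diameter $\Theta(\log|M|)$, while the algorithm of Eiben et al.~\cite{EGKOS} solves the problem exactly for constant diameter. It is open how slowly the diameter can grow before the factor $2$ becomes optimal.

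\begin{thebibliography}{99}
\small

\bibitem{AH} P.~Afshani and H.~Hatami. Approximation and inapproximability results for maximum clique of disc graphs in high dimensions. \emph{Inf. Process. Lett.} 105, 2008. arXiv:cs/0701009.

\bibitem{AFWZ} N.~Alon, U.~Feige, A.~Wigderson, and D.~Zuckerman. Derandomized graph products. \emph{Comput. Complexity} 5, 1995.

\bibitem{AGS} G.~Arzhantseva, E.~Guentner, and J.~\v{S}pakula. Coarse non-amenability and coarse embeddings. \emph{Geom. Funct. Anal.} 22, 2012.

\bibitem{BK} N.~Bansal and S.~Khot. Optimal long code test with one free bit. In \emph{FOCS}, 2009.

\bibitem{BKLO} B.~Bollob\'as, G.~Kindler, I.~Leader, and R.~O'Donnell. Eliminating cycles in the discrete torus. \emph{Algorithmica} 50, 2008.

\bibitem{BLLPW} C.~Boucher, G.~M. Landau, A.~Levy, D.~Pritchard, and O.~Weimann. On approximating string selection problems with outliers. \emph{Theor. Comput. Sci.} 498, 2013.

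\bibitem{Dinur} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54, 2007.

\bibitem{EGKOS} E.~Eiben, R.~Ganian, I.~Kanj, S.~Ordyniak, and S.~Szeider. Finding a cluster in incomplete data. In \emph{ESA}, 2022. arXiv:2312.07628.

\bibitem{FG} T.~Feder and D.~Greene. Optimal algorithms for approximate clustering. In \emph{STOC}, 1988.

\bibitem{FLS} U.~Feige, M.~Langberg, and G.~Schechtman. Graphs with tiny vector chromatic numbers and huge chromatic numbers. \emph{SIAM J. Comput.} 33, 2004.

\bibitem{FKKPZ} H.~Fleischmann, K.~Karlov, Karthik C.~S., A.~Padaki, and S.~Zharkov. Inapproximability of maximum diameter clustering for few clusters. In \emph{SODA}, 2025. arXiv:2312.02097.

\bibitem{GJL} L.~G\k{a}sieniec, J.~Jansson, and A.~Lingas. Approximation algorithms for Hamming clustering problems. \emph{J. Discrete Algorithms} 2, 2004.

\bibitem{Gonzalez} T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theor. Comput. Sci.} 38, 1985.

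\bibitem{Holenstein} T.~Holenstein. Parallel repetition: simplification and the no-signaling case. \emph{Theory Comput.} 5, 2009.

\bibitem{Khot} S.~Khot. On the power of unique 2-prover 1-round games. In \emph{STOC}, 2002.

\bibitem{KKMO} S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.} 37, 2007.

\bibitem{KN} S.~Khot and A.~Naor. Nonembeddability theorems via Fourier analysis. \emph{Math. Ann.} 334, 2006.

\bibitem{KR} S.~Khot and O.~Regev. Vertex cover might be hard to approximate to within $2-\eps$. \emph{J. Comput. Syst. Sci.} 74, 2008.

\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{J. ACM} 49, 2002.

\bibitem{KOR} E.~Kushilevitz, R.~Ostrovsky, and Y.~Rabani. Efficient search for approximate nearest neighbor in high dimensional spaces. \emph{SIAM J. Comput.} 30, 2000.

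\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.

\bibitem{MOO} E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 2010.

\bibitem{OAIuncut} OpenAI. Constant-factor hardness of Min-UnCut. Preprint, September 2026. \url{github.com/openai/math}.

\bibitem{OAIvc} OpenAI. The factor-two hardness threshold for vertex cover. Preprint, September 2026. \url{github.com/openai/math}.

\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.} 43, 1991.

\bibitem{Raz} R.~Raz. A counterexample to strong parallel repetition. \emph{SIAM J. Comput.} 40, 2011.

\end{thebibliography}

\end{document}
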